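\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\DeclareMathOperator{\diam}{diam}

\title{Smooth approximation of quasispheres with optimal distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metric that is $\eta$-quasisymmetric to a compact Riemannian manifold of any dimension is a uniform limit of locally Riemannian metrics with distortion function $(1+\varepsilon)\max\{\eta(t),t\}$, for every $\varepsilon>0$. Neither the maximum nor the factor $1+\varepsilon$ can be removed, even on spheres. For length metrics on an arbitrary, possibly non-compact, manifold we obtain approximation by conformal Riemannian metrics with distortion function $C\eta$. The constant $C$ is explicit, is independent of the dimension, and tends to $1$ as $\eta$ tends to the identity.
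\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The purpose of this paper is to determine how much quasisymmetric distortion must be given up when a quasisphere is approximated by smooth spaces. All manifolds below are smooth and connected, have dimension $n\geq 1$, and may have boundary. Let $(X,g)$ be a Riemannian manifold with intrinsic metric $d_g$ and let $\eta$ be a \textit{distortion function}, that is, a homeomorphism of $[0,\infty)$. We call a metric $d$ on $X$ \textit{$\eta$-quasisymmetric} if it induces the topology of $X$ and
\begin{equation}\label{eq:qs}
d(x,y)\leq \eta(t)\,d(x,z)\quad\text{whenever}\quad d_g(x,y)\leq t\,d_g(x,z).
\end{equation}
A metric space isometric to such a space $(X,d)$, with $X$ the round sphere $\Sph^n$, is a \textit{quasisphere}.

Bonk and Kleiner \cite{BK02} characterized quasispheres among Ahlfors $2$-regular metric $2$-spheres by linear local connectivity. Without Ahlfors regularity the picture is much less complete. For example, Romney \cite{Rom26} has shown that a doubling, linearly locally connected, Loewner $2$-sphere of finite area need not be a quasisphere. One way to reach arbitrary quasispheres is through approximation, and Meyer asked whether each of them is a limit of smooth or polyhedral spheres that are uniform quasispheres; see \cite[Question 1.7]{Nta25}.

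Following \cite{Nta25}, we write $QS(X,d_g,\eta)$ for the class of metric spaces that are isometric to $(X,d)$ for some $\eta$-quasisymmetric metric $d$. We write $\Rloc$ for the class of metric spaces that are locally isometric to Riemannian manifolds. Closures are taken in the Gromov--Hausdorff sense. The next theorem is due to Ntalampekos for $n=2$ and to Cattalani in general.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Nta25}, \cite[Theorem 1]{Cat25}}]\label{theorem:known}
If $(X,g)$ is a compact Riemannian $n$-manifold, then
$$QS(X,d_g,\eta)\subset \overline{\Rloc\cap QS(X,d_g,\eta')},$$
where the distortion function $\eta'$ depends only on $\eta$ and $n$.
\end{theorem}

Both proofs construct a metric that is quasisymmetric at small scales and on a net, and then apply a local-to-global theorem \cite[Theorem 2.8]{Nta25}. That step involves the square of a distortion function and its value at $\sqrt t$, so it does not keep track even of the exponents of $\eta$. In the bi-Lipschitz version of the problem, on the other hand, Cattalani \cite[Theorem 2]{Cat25} showed that the constant is retained exactly.

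\begin{question}\label{question:main}
What is the best function $\eta'$ in Theorem \ref{theorem:known}? Can one take $\eta'=\eta$?
\end{question}

\subsection{Approximation with optimal distortion}
We say that a metric on $X$ is \textit{locally conformal to $g$} if it induces the topology of $X$ and agrees, in a neighborhood of the diagonal of $X\times X$, with the intrinsic metric of $\alpha^2g$ for some smooth function $\alpha>0$. Such a metric defines a space in $\Rloc$. Our main theorem is the following.

\begin{theorem}[Approximation with optimal distortion]\label{theorem:main}
Let $(X,g)$ be a compact Riemannian manifold, let $d$ be an $\eta$-quasisymmetric metric on $X$, and set $\widehat\eta(t)=\max\{\eta(t),t\}$. For every $\varepsilon>0$ there exists a metric $d'$ on $X$ with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $d'$ is locally conformal to $g$.
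\item $|d'-d|<\varepsilon$ on $X\times X$.
\item $d'$ is $(1+\varepsilon)\widehat\eta$-quasisymmetric.
\end{enumerate}
\end{theorem}

The estimate holds for all $t$ at once and involves neither the dimension nor the geometry of $X$. It gives a characterization by smooth approximation in which the same distortion function appears on both sides.

\begin{corollary}\label{corollary:main}
Let $(X,g)$ be a compact Riemannian manifold and suppose that $\eta(t)\geq t$ for all $t$. For a compact metric space $Y$ with more than one point the following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $Y\in QS(X,d_g,\eta)$.
\item $Y\in \overline{\Rloc\cap QS(X,d_g,(1+\varepsilon)\eta)}$ for every $\varepsilon>0$.
\end{enumerate}
\end{corollary}

Both of the changes made to $\eta$ in Theorem \ref{theorem:main} are necessary. This remains so if one asks only for Gromov--Hausdorff convergence and allows arbitrary parametrizations of the approximating spaces.

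\begin{theorem}[Optimality]\label{theorem:optimal}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{optimal:1} If $\Rloc\cap QS(X,d_g,\eta)\neq\emptyset$, then $\eta(t)\geq t$ for all $t$.
\item\label{optimal:2} There is a distortion function $\eta$ with $\eta(t)\geq t$ for all $t$ such that, for the round sphere of each dimension $n\geq1$,
$$QS(\Sph^n,d_g,\eta)\not\subset\overline{\Rloc\cap QS(\Sph^n,d_g,\eta)}.$$
\end{enumerate}
\end{theorem}

Note that the snowflake metric $d_g^{1/2}$ has distortion function $\sqrt t$, so $\widehat\eta\neq\eta$ does occur. Theorems \ref{theorem:main} and \ref{theorem:optimal} together answer Question \ref{question:main}.

\subsection{Approximation by Riemannian metrics}
A compact limit of Riemannian manifolds is a length space \cite[Theorem 7.5.1]{BBI01}, so in general the approximating metrics can only be locally Riemannian. For length metrics we obtain Riemannian ones, with no assumption of compactness, completeness, or bounded geometry.

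\begin{theorem}[Riemannian approximation]\label{theorem:length}
Let $(X,g)$ be a Riemannian manifold, let $d$ be an $\eta$-quasisymmetric length metric on $X$, and set
$$\kappa=\max_{1/2\leq t\leq 2}\frac{\eta(t)}{t}.$$
There exist smooth functions $\alpha_k>0$, $k\in\N$, such that the intrinsic metrics of $\alpha_k^2g$ are $\kappa^{15}\eta$-quasisymmetric and converge to $d$ locally uniformly on $X\times X$.
\end{theorem}

Without control of the distortion, approximation of length metrics by Riemannian ones is well known; see Ferry--Okun \cite{FO95} and, for conformally flat metrics, Contreras Hip--Gwynne \cite{CG24}. The bi-Lipschitz case is studied by Braides--Buttazzo--Fragal\`a \cite{BBF02} and Davini \cite{Dav05}.

For compact $X$ and an unspecified distortion function, Riemannian approximation is asserted in a remark at the end of \cite{Cat25}. The argument given there shows that the conformal metrics of that paper are uniformly bi-Lipschitz to metrics converging to $d$. This identifies their limit only up to bi-Lipschitz equivalence. For instance, if $X$ is a flat torus and $d$ comes from a non-Euclidean norm, then the stretch factor on which those metrics are based is constant, and it yields only multiples of $g$. We start from the same conformal factor and supply the correction that is needed for convergence.

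By \cite[Theorem 1.1]{Nta25}, a Riemannian $2$-sphere is a quasisphere if and only if it is doubling and $2$-Loewner, quantitatively. Together with Theorem \ref{theorem:length} and Lemma \ref{lemma:limit} below, this gives the following statement.

\begin{corollary}
A compact length space with more than one point is a $2$-dimensional quasisphere if and only if it is a Gromov--Hausdorff limit of Riemannian $2$-spheres that are uniformly doubling and uniformly $2$-Loewner.
\end{corollary}

The factor $\kappa^{15}$ tends to $1$ as $\eta$ tends to the identity, but we do not claim that it is optimal. We have not been able to decide whether Theorems \ref{theorem:main} and \ref{theorem:length} can be combined.

\begin{question}
For compact $X$, can $\kappa^{15}$ be replaced by $1+\varepsilon$ in Theorem \ref{theorem:length}?
\end{question}

\subsection{Proof sketch}
Condition \eqref{eq:qs} compares $d(x,z)$ with the largest value $L(x,r)$ of $d(x,\cdot)$ on a Riemannian ball $\br B(x,r)$. Hence $d(x,z)$ can be raised up to $L(x,d_g(x,z))$ at no cost in distortion. Our aim is to use this freedom to make the metric depend only on $d_g$ at small scales.

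The obstacle is that $L(x,r)$ varies with $x$. We therefore replace it by an exponentially weighted supremum $\Omega(x,r)$ over all centers, which is almost independent of $x$ below a scale $\rho$, and pass to the largest metric $d_1$ lying under $\Omega$ near the diagonal. The key point, Proposition \ref{prop:transport}, is that $d_1$ rises as much as $\Omega$ does. This is proved by translating chains in normal coordinates. Next we cut off the slope of $d_1$ at a large value $\Lambda$. Since $d_1$ is almost radial at small scales, the cutoff acts as an infimal convolution in one variable, which changes $\eta$ into $\widehat\eta$. The resulting metric is almost conformal near the diagonal, and one more maximum makes it locally conformal. Supremal and infimal convolutions are classical regularization devices. No triangulation, gluing, or local-to-global theorem is used.

Theorem \ref{theorem:main} is proved in Section \ref{section:main} and Theorem \ref{theorem:optimal} in Section \ref{section:optimal}. Section \ref{section:length} contains the proof of Theorem \ref{theorem:length} and depends only on Section \ref{section:prelim}.

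\section{Quasisymmetric metrics}\label{section:prelim}

Here we fix notation and record two general facts about distortion functions.

\subsection{Preliminaries}
From now on we write $\sigma=d_g$. Balls $B(x,r)$ and $\br B(x,r)$ refer to $\sigma$ unless another metric is indicated. If $X$ is compact, then $\sigma$ is geodesic. In that case we set $R=\diam_\sigma(X)/2$ and note that for each $x\in X$ and $r\leq R$ there is a point at distance exactly $r$ from $x$. For a metric $d$ and $x\neq y$ we set
$$q(x,y)=\frac{d(x,y)}{\sigma(x,y)}.$$
Taking $y=z$ in \eqref{eq:qs} shows that $\eta(1)\geq 1$.

A Lipschitz curve $\gamma$ in a metric space has a speed $\lim_{s'\to s}d(\gamma(s),\gamma(s'))/|s-s'|$ for a.e.\ $s$, and its length $\ell_d(\gamma)$ is the integral of the speed. If $\gamma$ is injective, its length equals the Hausdorff measure $\Haus^1_d$ of its trace. See \cite[Theorems 2.7.6 and 2.6.2]{BBI01}.

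\subsection{Limits and rectifiable curves}
The first lemma is a standard compactness argument; compare \cite[Section 4]{Nta25}.

\begin{lemma}\label{lemma:limit}
Let $X$ be compact and let $d_k$ be $C_k\eta$-quasisymmetric metrics, where $C_k\to1$. Suppose that $(X,d_k)$ converges in the Gromov--Hausdorff sense to a compact space $Y$ with more than one point. Then a subsequence of $d_k$ converges uniformly to an $\eta$-quasisymmetric metric $d$, and $(X,d)$ is isometric to $Y$.
\end{lemma}
\begin{proof}
We have $\diam_{d_k}(X)\to\diam(Y)$ and $d_k(x,y)\leq C_k\eta(\sigma(x,y)/R)\diam_{d_k}(X)$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a continuous pseudometric $d\not\equiv0$ satisfying \eqref{eq:qs}. If $d(x,z)=0$ for some $x\neq z$, then \eqref{eq:qs} gives $d\equiv0$. Thus $d$ is a metric, and by compactness it induces the topology of $X$. Uniform convergence implies Gromov--Hausdorff convergence, so $(X,d)$ is isometric to $Y$.
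\end{proof}

\begin{lemma}\label{lemma:identity}
If $d$ is $\eta$-quasisymmetric and $(X,d)$ contains a non-constant rectifiable curve, then $\eta(t)\geq t$ for all $t$.
\end{lemma}
\begin{proof}
Let $Z$ be a compact set containing a non-constant $d$-rectifiable curve and a non-constant $\sigma$-rectifiable curve. For small $r_0>0$ and $0<r\leq r_0$, let $q^+(r)$ and $q^-(r)$ be the supremum and infimum of $q(x,y)$ over $x\in Z$ and $\sigma(x,y)=r$. Both are bounded away from $0$ and $\infty$ on compact subintervals of $(0,r_0]$.

Suppose that $\eta(t)=\theta t$ for some $t>0$ and $\theta<1$. Then $t\neq1$, and $q^\pm(tr)\leq\theta q^\pm(r)$ whenever $r,tr\leq r_0$. If $t<1$, then $q^+(r)\to0$ as $r\to0$, so $\sigma$-rectifiable curves in $Z$ have zero $d$-length. If $t>1$, then $q^-(r)\to\infty$ as $r\to 0$, so $d$-rectifiable curves in $Z$ have zero $\sigma$-length. Either conclusion contradicts the choice of $Z$.
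\end{proof}

\section{Locally Riemannian approximation}\label{section:main}

In this section we prove Theorem \ref{theorem:main} and Corollary \ref{corollary:main}. Throughout, $X$ is compact and $d$ is $\eta$-quasisymmetric. Replacing $\eta$ by $\widehat\eta$, we assume that $\eta(t)\geq t$ for all $t$.

\subsection{Growth of balls}
Define
\begin{gather*}
L(x,r)=\max\{d(x,y):\sigma(x,y)\leq r\},\qquad \omega(r)=\sup_{x\in X}L(x,r),\\
\mu(r)=\min\{d(x,y):\sigma(x,y)\geq r\}\quad (0<r\leq R).
\end{gather*}
Then $\omega(r)\to0$ as $r\to0$, and $\mu(r)>0$. Set $A=1+\eta(1)$ and $N=\log_2A$.

\begin{lemma}\label{lemma:L}
For $x,z,p\in X$ with $x\neq z$ and $r,t,\theta\geq0$ the following hold.
\begin{enumerate}[label=\normalfont(L\arabic*)]
\item\label{L1} $L(x,t\sigma(x,z))\leq\eta(t)d(x,z)$.
\item\label{L2} $L(x,(1+\theta)r)\leq(1+\eta(\theta))L(x,r)$.
\item\label{L3} $L(p,t\sigma(x,z))\leq A^3\big(1+\sigma(x,p)/\sigma(x,z)\big)^N\eta(t)d(x,z)$.
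\end{enumerate}
\end{lemma}
\begin{proof}
Statement \ref{L1} is \eqref{eq:qs}. If $r<\sigma(x,y)\leq(1+\theta)r$, let $y'$ be the point at distance $r$ from $x$ on a geodesic from $x$ to $y$. Then $d(y',y)\leq\eta(\theta)d(y',x)$, which gives \ref{L2}. Iterating \ref{L2} with $\theta=1$, we get $L(x,Tr)\leq AT^NL(x,r)$ for $T\geq1$.

For \ref{L3}, let $r=\sigma(x,z)$ and $s=\sigma(x,p)$, and choose $z'\in\{x,z\}$ with $\sigma(p,z')\geq r/2$. Then $L(p,tr)\leq AL(p,tr/2)\leq A\eta(t)d(p,z')$, while
$$d(p,z')\leq L(x,r+s)+d(x,z)\leq\big(A(1+s/r)^N\eta(1)+1\big)d(x,z).$$
Since $A\eta(1)+1\leq A^2$, the claim follows.
\end{proof}

\subsection{An envelope for the growth}
Fix $\delta\in(0,1/4]$, $r_0\in(0,R]$, and a compact set $E\subset X\setminus\partial X$. Choose $\delta_1\in(0,\delta]$ and then $K\geq1$, depending only on $\eta$ and $\delta$, such that
\begin{alignat}{2}
A^3e^{-v}(1+v/\delta)^N\eta(\delta_1/\delta)&\leq1&\quad&\text{for all }v\geq0,\label{eq:delta1}\\
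A^3e^{-v}(1+v/\delta_1)^N&\leq1&&\text{for all }v\geq K.\label{eq:K}
\end{alignat}
For $\rho>0$ with $2\delta\rho\leq r_0$ we define
$$\Omega(x,r)=\sup_{p\in X}e^{-\sigma(x,p)/\rho}L(p,r).$$
This function is non-decreasing in $r$ and satisfies $L(x,r)\leq\Omega(x,r)\leq\omega(r)$.

\begin{lemma}\label{lemma:Omega}
The function $\Omega$ has the following properties.
\begin{enumerate}[label=\normalfont(E\arabic*)]
\item\label{E1} $\Omega(x,r)\leq e^{\sigma(x,x')/\rho}\Omega(x',r)$.
\item\label{E2} $\Omega(x,(1+\theta)r)\leq(1+\eta(\theta))\Omega(x,r)$.
\item\label{E3} $\Omega(x,tr)\leq\eta(t)\Omega(x,r)$ if $r\leq R$.
\item\label{E4} $\Omega(x,u)\leq e^{u/\rho}\sum_{i=1}^m\Omega(x,s_i)$ if $u=s_1+\dots+s_m$.
\item\label{E5} $\Omega(x,r+s)\leq\Omega(x,r)+\omega(s)$.
\item\label{E6} $\Omega(x,\delta_1\rho)\leq d(x,z)$ if $\sigma(x,z)\geq\delta\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
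Property \ref{E1} is the triangle inequality and \ref{E2} follows from \ref{L2}. For \ref{E3}, apply \ref{L1} at each $p$, using a point at distance $r$ from $p$. If $\sigma(p,y)\leq u$, choose points $p=p_0,\dots,p_m=y$ on a geodesic with $\sigma(p_{i-1},p_i)\leq s_i$. Then
$$e^{-\sigma(x,p)/\rho}d(p_{i-1},p_i)\leq e^{u/\rho}e^{-\sigma(x,p_{i-1})/\rho}L(p_{i-1},s_i)\leq e^{u/\rho}\Omega(x,s_i),$$
and summation gives \ref{E4}. Splitting a geodesic also gives $L(p,r+s)\leq L(p,r)+\omega(s)$, hence \ref{E5}. Finally, \ref{E6} follows from \ref{L3} with $t=\delta_1/\delta$ and from \eqref{eq:delta1} with $v=\sigma(x,p)/\rho$.
\end{proof}

\subsection{Raising the metric to the envelope}
A \textit{chain} is a finite sequence $x_0,\dots,x_m$ in $X$. Its \textit{steps} are the pairs $(x_{i-1},x_i)$ and its \textit{length} is $\sum\sigma(x_{i-1},x_i)$. Given a symmetric function $c\geq0$ that vanishes on the diagonal, the \textit{$c$-cost} of the chain is $\sum c(x_{i-1},x_i)$. The infimum of the costs of chains between two points is the \textit{pseudometric generated by $c$}. Let $d_1$ be generated by
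$$c(x,y)=\begin{cases}\min\{\Omega(x,\sigma(x,y)),\Omega(y,\sigma(x,y))\}&\text{if }\sigma(x,y)\leq r_0,\\ d(x,y)&\text{if }\sigma(x,y)>r_0.\end{cases}$$
Since $c\geq d$, we have
\begin{equation}\label{eq:d1}
d(x,y)\leq d_1(x,y)\leq c(x,y)\leq\Omega(x,\sigma(x,y))\leq\diam_d(X).
\end{equation}

\begin{prop}\label{prop:transport}
If $\rho$ is sufficiently small, then for all $x\in E$ and $z\in X$ with $\sigma(x,z)\geq\delta_1\rho$ and all $t\geq0$ we have
$$\Omega(x,t\sigma(x,z))\leq e^\delta(1+\eta(3\delta))^2\eta(t)d_1(x,z).$$
\end{prop}
\begin{proof}
Let $\theta=\delta/K$. Since $E$ is a compact subset of the interior, there is $r_1\in(0,r_0/2]$ such that for each $x\in E$ the map $\exp_x$ is a $(1+\theta)$-bi-Lipschitz homeomorphism from the closed ball of radius $2r_1$ in $T_xX$ onto $\br B(x,2r_1)$, with $\sigma(x,\exp_x\xi)=|\xi|$. We take $\rho$ so small that
\begin{equation}\label{eq:rho}
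K\rho/\delta\leq r_1\quad\text{and}\quad\omega(2K\rho/\delta)\leq\mu(r_1).
\end{equation}
Fix $x,z,t$ as in the statement and $p\in X$. Set $r=\sigma(x,z)$ and $s=\sigma(x,p)$. We have to bound $e^{-s/\rho}L(p,tr)$.

\smallskip\noindent
\textit{Case 1:} $s\leq\delta r$. Then $r\leq(1+2\delta)\sigma(p,z)$ and $d(p,z)\leq(1+\eta(\delta))d(x,z)$. By \ref{L2} and \ref{L1},
$$L(p,tr)\leq(1+\eta(2\delta))\eta(t)d(p,z)\leq(1+\eta(3\delta))^2\eta(t)d_1(x,z).$$

\smallskip\noindent
\textit{Case 2:} $s\geq K\rho$. With $v=s/\rho$ we have $s/r\leq v/\delta_1$. Hence \ref{L3} and \eqref{eq:K} give $e^{-s/\rho}L(p,tr)\leq\eta(t)d(x,z)\leq\eta(t)d_1(x,z)$.

\smallskip\noindent
\textit{Case 3:} $\delta r<s<K\rho$. Then $r,s\leq K\rho/\delta\leq r_1$. Write $p=\exp_x\xi_0$ and define $T\colon\br B(x,r_1)\to X$ by $T(\exp_x\xi)=\exp_x(\xi+\xi_0)$. This map sends $x$ to $p$, is $(1+3\delta)$-bi-Lipschitz, and satisfies $\sigma(y,Ty)\leq(1+\theta)s\leq s+\delta\rho$. For $y,y'\in\br B(x,r_1)$, \ref{L2} yields
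\begin{align*}
e^{-s/\rho}d(Ty,Ty')&\leq e^\delta(1+\eta(3\delta))e^{-\sigma(y,Ty)/\rho}L(Ty,\sigma(y,y'))\\
&\leq e^\delta(1+\eta(3\delta))\Omega(y,\sigma(y,y')).
\end{align*}
The same holds with $y$ and $y'$ interchanged, and $\sigma(y,y')\leq r_0$. Thus we may replace $\Omega(y,\sigma(y,y'))$ by $c(y,y')$.

Consider a chain from $x$ to $z$ with $c$-cost $P$. If it lies in $\br B(x,r_1)$, summation over its steps gives
$$e^{-s/\rho}d(p,Tz)\leq e^\delta(1+\eta(3\delta))P.$$
If it does not, then $P\geq\mu(r_1)\geq\omega(2r)\geq d(p,Tz)$ by \eqref{eq:rho}, and the same inequality holds. So it holds with $d_1(x,z)$ in place of $P$. Finally, $r\leq(1+3\delta)\sigma(p,Tz)$, so $L(p,tr)\leq(1+\eta(3\delta))\eta(t)d(p,Tz)$ by \ref{L2} and \ref{L1}. The last two inequalities give the desired bound.
\end{proof}

\subsection{Cutting off the slope}
Fix $\rho$ as in Proposition \ref{prop:transport} and set $b=\delta\rho$. For $\Lambda\geq\diam_d(X)/b$, let $d_2$ be the pseudometric generated by $c_\Lambda=\min\{c,\Lambda\sigma\}$. We call a step $(x,y)$ \textit{long} if $\sigma(x,y)\geq b$ and \textit{short} otherwise. By \eqref{eq:d1}, $c_\Lambda=c$ on long steps. Define
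$$U(x,r)=\inf_{0\leq s\leq r}\{\Omega(x,s)+\Lambda(r-s)\}.$$
This function is non-decreasing in $r$, positive for $r>0$, and at most $\min\{\Omega(x,r),\Lambda r\}$. It inherits properties \ref{E1}, \ref{E2}, and \ref{E3} from $\Omega$. For example, if $s\leq r\leq R$, then
$$U(x,tr)\leq\Omega(x,ts)+\Lambda t(r-s)\leq\eta(t)\big(\Omega(x,s)+\Lambda(r-s)\big),$$
because $t\leq\eta(t)$. The proof of \ref{E2} is the same, using $\theta\leq\eta(\theta)$. By \ref{E4} and \ref{E5} we also have
\begin{align}
U(x,ku)&\leq e^{ku/\rho}kU(x,u)\quad\text{for }k\in\N,\label{eq:Usub}\\
\Omega(x,r)&\leq U(x,r)+\beta,\quad\text{where }\beta=\sup_{u\geq0}(\omega(u)-\Lambda u).\label{eq:beta}
\end{align}
Note that $\beta\to0$ as $\Lambda\to\infty$. Chains with two steps along a geodesic show that
\begin{equation}\label{eq:d2upper}
d_2(x,y)\leq U(x,\sigma(x,y)).
\end{equation}

\begin{lemma}\label{lemma:d2}
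The following statements are true.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{d2:block} A chain that starts at $x$ and has length $u\leq2b$ has $c_\Lambda$-cost at least $e^{-4\delta}U(x,u)$.
\item\label{d2:small} If $\sigma(x,z)\leq\delta_1\rho$, then $d_2(x,z)\geq e^{-4\delta}U(x,\sigma(x,z))$.
\item\label{d2:large} If $\Lambda$ is sufficiently large, then $d_2(x,z)\geq e^{-5\delta}d_1(x,z)$ whenever $\sigma(x,z)\geq\delta_1\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{d2:block}, let $s_1,\dots,s_m$ be the lengths of the steps on which $c_\Lambda=c$, and let $s=\sum s_i$. The chain lies in $\br B(x,2b)$ and $s_i\leq 2b\leq r_0$. By \ref{E1} and \ref{E4}, these steps cost at least
$$e^{-2\delta}\sum_i\Omega(x,s_i)\geq e^{-4\delta}\Omega(x,s).$$
The remaining steps cost $\Lambda(u-s)$. This proves \ref{d2:block}.

For \ref{d2:small}, let $0<r=\sigma(x,z)\leq\delta_1\rho\leq b$. Given a chain from $x$ to $z$, consider its shortest initial part of length at least $r$, and let $(x',y')$ be the last step of that part. If this step is short, then the initial part has length at most $2b$ and \ref{d2:block} applies. If it is long, then, since $\sigma(x,x')<b$, properties \ref{E6} and \ref{E1} give
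$$c_\Lambda(x',y')\geq d(x',y')\geq\Omega(x',\delta_1\rho)\geq e^{-\delta}U(x,r).$$

For \ref{d2:large}, assume that $\beta\leq\mu(b)/2$ and consider a chain from $x$ to $z$ with $c_\Lambda$-cost $P$. Split each maximal run of short steps into consecutive \textit{blocks}, all of length less than $2b$ and all but the last of length at least $b$. A long step costs at least $\mu(b)$. By \ref{d2:block} and \eqref{eq:beta}, a block of length at least $b$ costs at least $e^{-4\delta}(\mu(b)-\beta)\geq\mu(b)/6$. Any other block is followed by a long step or ends the chain. Hence there are at most $6P/\mu(b)+1$ blocks.

If a block from $x'$ to $y'$ has length $u$ and cost $P'$, then by \eqref{eq:d1}, \eqref{eq:beta}, and \ref{d2:block},
$$d_1(x',y')\leq\Omega(x',u)\leq e^{4\delta}P'+\beta.$$
The $d_1$-distance across a long step is at most its cost. Summing and taking the infimum over chains, we obtain
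$$d_1(x,z)\leq\big(e^{4\delta}+6\beta/\mu(b)\big)d_2(x,z)+\beta.$$
Since $d_1(x,z)\geq\mu(\delta_1\rho)>0$, the claim follows once $\beta$ is small enough.
\end{proof}

We fix $\Lambda$ as in Lemma \ref{lemma:d2} \ref{d2:large}. Then $d_2$ is a metric with $d_2\leq\Lambda\sigma$, so it induces the topology of $X$.

\begin{prop}\label{prop:d2}
The metric $d_2$ has the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{p:qs} For $x\in E$, $z\in X$, and $t\geq0$,
$$U(x,t\sigma(x,z))\leq e^{6\delta}(1+\eta(3\delta))^2\eta(t)d_2(x,z).$$
\item\label{p:close} $|d_2-d|\leq\omega(r_0)+5\delta\diam_d(X)$.
\item\label{p:conf} There exist a continuous function $a\colon X\to(0,\infty)$ and $r_2>0$ such that
$$e^{-10\delta}a(x)\sigma(x,y)\leq d_2(x,y)\leq a(x)\sigma(x,y)\quad\text{whenever }\sigma(x,y)\leq r_2.$$
\end{enumerate}
\end{prop}
\begin{proof}
If $\sigma(x,z)\leq\delta_1\rho$, then \ref{p:qs} follows from property \ref{E3} for $U$ and Lemma \ref{lemma:d2} \ref{d2:small}. Otherwise it follows from $U\leq\Omega$, Proposition \ref{prop:transport}, and Lemma \ref{lemma:d2} \ref{d2:large}.

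On pairs with $\sigma>r_0$ we have $e^{-5\delta}d\leq d_2\leq c=d$. On the other pairs both $d$ and $d_2$ are at most $\omega(r_0)$. This gives \ref{p:close}.

For \ref{p:conf}, let $a(x)=\sup_{0<r\leq b}U(x,r)/r\in(0,\Lambda]$. By \ref{E1} for $U$, the function $\log a$ is $\rho^{-1}$-Lipschitz. The upper bound in \ref{p:conf} follows from \eqref{eq:d2upper} if $r_2\leq b$. For $0<u\leq r\leq b$, inequality \eqref{eq:Usub} with $k=\lceil r/u\rceil$ gives
$$\frac{U(x,r)}r\leq e^{2\delta}\Big(1+\frac ur\Big)\frac{U(x,u)}u.$$
Choose $r_x\leq b$ with $U(x,r_x)/r_x\geq e^{-\delta}a(x)$. For $u\leq\delta r_x$ we get $U(x,u)/u\geq e^{-4\delta}a(x)$, and hence $U(x',u)/u\geq e^{-6\delta}a(x')$ for all $x'\in B(x,b)$. Finitely many such balls cover $X$, so there is $r_2\leq\delta_1\rho$ such that the last inequality holds for all $x'\in X$ and $u\leq r_2$. Lemma \ref{lemma:d2} \ref{d2:small} now gives the lower bound.
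\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}
Let $\delta\in(0,1/4]$ and $r_0\in(0,R]$.

\subsubsection*{Moving away from the boundary}
There is an embedding $\Phi\colon X\to X\setminus\partial X$ that is $e^\delta$-bi-Lipschitz for $\sigma$ and moves each point by at most $r_0$. If $\partial X=\emptyset$, take the identity. Otherwise, use a collar $\partial X\times[0,u_0]$ in which $g=g_u+du^2$. For small $s>0$, let $\Phi$ map the second factor increasingly and affinely onto $[s,u_0]$, and let it be the identity outside the collar. It has a left inverse $\Psi\colon X\to X$ that projects $\partial X\times[0,s]$ to $\partial X$. Both $\Phi$ and $\Psi$ increase lengths of curves by a factor of at most $1+O(s)$, so $\Phi$ is as required for small $s$.

Construct $d_2$ with $E=\Phi(X)$ and set $d_3(x,y)=d_2(\Phi x,\Phi y)$. If $\sigma(x,y)\leq t\sigma(x,z)$, then $\sigma(\Phi x,\Phi y)\leq(1+3\delta)t\sigma(\Phi x,\Phi z)$. By \eqref{eq:d2upper}, property \ref{E2} for $U$, and Proposition \ref{prop:d2} \ref{p:qs},
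\begin{equation}\label{eq:d3qs}
d_3(x,y)\leq e^{6\delta}(1+\eta(3\delta))^3\eta(t)d_3(x,z).
\end{equation}
By Proposition \ref{prop:d2} \ref{p:close},
\begin{equation}\label{eq:d3close}
|d_3-d|\leq3\omega(r_0)+5\delta\diam_d(X).
\end{equation}

\subsubsection*{Making the metric locally conformal}
Choose a smooth function $\alpha$ with $e^{2\delta}a\circ\Phi\leq\alpha\leq e^{3\delta}a\circ\Phi$, and let $\sigma_\alpha$ be the intrinsic metric of $\alpha^2g$. For all sufficiently close $x\neq y$, the uniform continuity of $\alpha$ and Proposition \ref{prop:d2} \ref{p:conf} give
$$e^{-\delta}\leq\frac{\sigma_\alpha(x,y)}{\alpha(x)\sigma(x,y)}\leq e^\delta\quad\text{and}\quad e^{-11\delta}\leq\frac{d_3(x,y)}{a(\Phi x)\sigma(x,y)}\leq e^\delta.$$
Hence there is $r_3\in(0,R]$ such that $d_3\leq\sigma_\alpha\leq e^{15\delta}d_3$ on pairs with $\sigma\leq r_3$. Let $\nu>0$ be the minimum of $d_3$ over pairs with $\sigma\geq r_3$, and define the metric
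$$d'=\max\{d_3,\min\{\sigma_\alpha,\nu\}\}.$$
On pairs with $\sigma\geq r_3$ we have $d'=d_3$, and on the other pairs $d_3\leq d'\leq\sigma_\alpha$. Therefore $d_3\leq d'\leq e^{15\delta}d_3$ everywhere. Moreover, $d'=\sigma_\alpha$ on pairs with $\sigma\leq r_3$ and $\sigma_\alpha\leq\nu$. Thus $d'$ is locally conformal to $g$.

\subsubsection*{Choice of the parameters}
By \eqref{eq:d3qs}, the metric $d'$ has distortion function $e^{21\delta}(1+\eta(3\delta))^3\eta$. By \eqref{eq:d3close} and the bound $d_3\leq\diam_d(X)$,
$$|d'-d|\leq3\omega(r_0)+(5\delta+e^{15\delta}-1)\diam_d(X).$$
Taking $\delta$ and $r_0$ small completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{corollary:main}]
Uniform convergence of metrics implies Gromov--Hausdorff convergence, so (1) implies (2) by Theorem \ref{theorem:main}. The converse follows from Lemma \ref{lemma:limit}.
\end{proof}

\section{Optimality of the distortion}\label{section:optimal}

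We now prove Theorem \ref{theorem:optimal}. Part \ref{optimal:1} is contained in Lemma \ref{lemma:identity}. For part \ref{optimal:2} we work on the round sphere $\Sph^n$ with
$$\eta(t)=\begin{cases}4t/3,&0\leq t\leq2,\\2+t/3,&2\leq t\leq3,\\t,&t\geq3.\end{cases}$$
Note that $t\leq\eta(t)\leq4t/3$ for all $t$.

\subsection{Rigidity of locally Riemannian metrics}

\begin{lemma}\label{lemma:rigid}
If $d$ is an $\eta$-quasisymmetric metric on $\Sph^n$ and $(\Sph^n,d)\in\Rloc$, then $\frac34\Lambda\sigma\leq d\leq\Lambda\sigma$ for some $\Lambda>0$.
\end{lemma}
\begin{proof}
Let $a(x)=\sup_{y\neq x}q(x,y)$. This function is lower semicontinuous. Since $\eta(t)\leq4t/3$, we have
\begin{equation}\label{eq:rigid}
\tfrac34a(x)\leq q(x,y)\leq a(x)\quad\text{for all }x\neq y.
\end{equation}
By the symmetry of $q$, it follows that $d$ is bi-Lipschitz to $\sigma$. Since $\eta(t)=t$ for $t\geq3$, we have $q(x,y)\leq q(x,z)$ when $\sigma(x,y)\geq3\sigma(x,z)$. Thus $a(x)=\lim_{z\to x}q(x,z)$. Comparing speeds, we see that $\ell_d(\gamma)=\int_\gamma a\,ds$ for every rectifiable curve $\gamma$, where $ds$ is spherical arclength.

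Let $\Lambda=\min a$ and suppose that $a(x)=\Lambda$. Every $y\neq x$ close enough to $x$ is joined to $x$ by a curve $\gamma$ with $\ell_d(\gamma)=d(x,y)$, and
$$\Lambda\sigma(x,y)\geq d(x,y)=\int_\gamma a\,ds\geq\Lambda\ell_\sigma(\gamma)\geq\Lambda\sigma(x,y).$$
So $a=\Lambda$ almost everywhere on $\gamma$, and $a(y)=\Lambda$ by lower semicontinuity. Hence the closed set $\{a=\Lambda\}$ is open, $a$ is constant, and \eqref{eq:rigid} gives the conclusion.
\end{proof}

\subsection{Construction of the example}
Let $k=1/(4\pi)$ and $\varphi(s)=s-ks^2$, which is increasing on $[0,2\pi]$. The function $f(x)=1+k|x_1|/2$ on $\Sph^n$ is even and $(k/2)$-Lipschitz. Define
$$d(x,y)=(f(x)+f(y))\varphi(\sigma(x,y)).$$

\subsubsection*{The triangle inequality}
If $u=\sigma(x,y)$ and $v=\sigma(y,z)$, then
\begin{align*}
d(x,z)&\leq(f(x)+f(z))(\varphi(u)+\varphi(v)-2kuv)\\
&\leq d(x,y)+d(y,z)+\tfrac k2v\varphi(u)+\tfrac k2u\varphi(v)-4kuv\leq d(x,y)+d(y,z).
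\end{align*}

\subsubsection*{The distortion}
With $u=\sigma(x,y)$ we have $q(x,y)=(f(x)+f(y))(1-ku)$. Since $f$ is even,
\begin{equation}\label{eq:f}
|f(y)-f(x)|\leq\tfrac k2\min\{u,\pi-u\}.
\end{equation}
Using $f\geq1$ and $1-ku=\frac34+k(\pi-u)$, we obtain
\begin{align*}
q(x,y)&\leq2f(x)-2ku+\tfrac k2u\leq2f(x),\\
q(x,y)&\geq\tfrac32f(x)+2k(\pi-u)-\tfrac k2(\pi-u)\geq\tfrac32f(x).
\end{align*}
Thus $q(x,y)\leq\frac43q(x,z)$ for all $y,z\neq x$. If $v=\sigma(x,z)\leq u/2$, then $f(y)-f(z)\leq\frac k2(u+v)\leq\frac{3k}2(u-v)$, so
$$q(x,y)\leq(f(x)+f(z))(1-ku)+\tfrac{3k}2(u-v)\leq q(x,z)-\tfrac k2(u-v)\leq q(x,z).$$
These two estimates show that $d$ is $\eta$-quasisymmetric.

\subsubsection*{Radius and volume}
Let $p$ be a point with $f(p)=1$ and let $u=\sigma(p,y)$. Since $\varphi'\geq1/2$ on $[0,\pi]$, inequality \eqref{eq:f} gives
$$d(p,y)\leq2\varphi(u)+\tfrac k2(\pi-u)\pi\leq2\varphi(\pi)-(\pi-u)+\tfrac18(\pi-u)\leq\tfrac{3\pi}2.$$
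Also, $q(x,y)\to2f(x)$ uniformly as $\sigma(x,y)\to0$. Therefore
\begin{equation}\label{eq:invariants}
\min_x\max_yd(x,y)\leq\frac{3\pi}2\quad\text{and}\quad\Haus^n_d(\Sph^n)=\int_{\Sph^n}(2f)^n\,d\Haus^n_\sigma>2^n\Haus^n_\sigma(\Sph^n).
\end{equation}

\subsection{Proof of Theorem \ref{theorem:optimal} \ref{optimal:2}}
Suppose that $(\Sph^n,d)$ is a Gromov--Hausdorff limit of spaces in $\Rloc\cap QS(\Sph^n,d_g,\eta)$. By Lemmas \ref{lemma:limit} and \ref{lemma:rigid}, it is isometric to $(\Sph^n,d_\infty)$ for a metric satisfying $\frac34\Lambda\sigma\leq d_\infty\leq\Lambda\sigma$ with some $\Lambda>0$. The two quantities in \eqref{eq:invariants} are isometry invariants. For $d_\infty$ the first is at least $3\pi\Lambda/4$, so $\Lambda\leq2$. The second is at most $\Lambda^n\Haus^n_\sigma(\Sph^n)$, so $\Lambda>2$. This is a contradiction.\qed

\section{Riemannian approximation of length metrics}\label{section:length}

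This section contains the proof of Theorem \ref{theorem:length}. The manifold $X$ is now arbitrary and $d$ is an $\eta$-quasisymmetric length metric. By Lemma \ref{lemma:identity} we have $\eta(t)\geq t$ for all $t$.

\subsection{The stretch at a fixed scale}
The conformal factor defined below and the proof of Lemma \ref{lemma:compare} are adapted from \cite{Cat25}. Suppose that $X$ contains two points at distance at least $2r$. Then each point $x$ has a point at distance exactly $r$, and we set
$$m(x,r)=\sup\{q(x,y):\sigma(x,y)=r\}.$$
By the definition of $\kappa$,
\begin{equation}\label{eq:m1}
\kappa^{-1}m(x,r)\leq q(x,y)\leq\kappa m(x,r)\quad\text{if }r/2\leq\sigma(x,y)\leq2r.
\end{equation}
We also have
\begin{equation}\label{eq:m2}
m(x',r)\leq\kappa^2m(x,r)\quad\text{if }\sigma(x,x')\leq2r.
\end{equation}
Indeed, if $\sigma(x,x')\geq r/2$, apply \eqref{eq:m1} twice to $q(x,x')$. Otherwise take $y$ with $\sigma(x,y)=r$ and note that $m(x',r)\leq\kappa q(y,x')\leq\kappa^2q(y,x)$.

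Fix $r>0$ with $3r<\diam_\sigma(X)$. Take a smooth partition of unity $\{\phi_i\}$ with $\phi_i$ supported in $B(x_i,r/4)$, and let $\lambda_r=\sum_im(x_i,r)\phi_i$. Let $D_r$ be the intrinsic metric of $\lambda_r^2g$.

\begin{lemma}\label{lemma:compare}
For $x,y\in X$ we have
\begin{alignat}{2}
\kappa^{-2}m(x,r)\sigma(x,y)\leq D_r(x,y)&\leq\kappa^2m(x,r)\sigma(x,y)&\quad&\text{if }\sigma(x,y)\leq3r/2,\label{eq:near}\\
\kappa^{-3}d(x,y)\leq D_r(x,y)&\leq\kappa^3d(x,y)&&\text{if }\sigma(x,y)\geq r/2.\label{eq:far}
\end{alignat}
\end{lemma}
\begin{proof}
By \eqref{eq:m2}, $\kappa^{-2}\leq\lambda_r/m(x,r)\leq\kappa^2$ on $\br B(x,7r/4)$. If $\sigma(x,y)\leq3r/2$, then almost shortest curves for $\sigma$ from $x$ to $y$ stay in this ball, and every curve from $x$ to $y$ has an initial part of $\sigma$-length at least $\sigma(x,y)$ in it. This gives \eqref{eq:near}. Together with \eqref{eq:m1}, it gives \eqref{eq:far} when $r/2\leq\sigma(x,y)\leq3r/2$.

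If $\sigma(x,y)\geq r/2$, every curve from $x$ to $y$ contains successive points $x=y_0,\dots,y_j=y$ with $r/2\leq\sigma(y_{i-1},y_i)\leq3r/2$. To find them, let $y_{i+1}=y$ if $\sigma(y_i,y)\leq3r/2$, and otherwise let $y_{i+1}$ be the first point after $y_i$ at distance $r$ from it. Applying this to almost shortest curves for $d$ and for $D_r$, we obtain \eqref{eq:far}.
\end{proof}

\begin{lemma}\label{lemma:pigeon}
For $x\in X$ and $0<u<r/2$ we have
\begin{align}
\sup\{d(p,p'):\sigma(x,p)\leq3r/2,\ \sigma(p,p')\leq u\}&\geq\kappa^{-1}m(x,r)u,\label{eq:sup}\\
\inf\{d(p,p'):\sigma(x,p)\leq3r/2,\ \sigma(p,p')=u\}&\leq\kappa m(x,r)u.\label{eq:inf}
\end{align}
\end{lemma}
\begin{proof}
Let $j=\lceil r/u\rceil$, so that $r\leq ju<3r/2$. Take $y$ with $\sigma(x,y)=r'\in[r/2,ju)$, and split a curve from $x$ to $y$ of $\sigma$-length less than $ju$ into $j$ equal parts. By \eqref{eq:m1}, the endpoints of some part have $d$-distance at least $\kappa^{-1}m(x,r)r'/j$. Letting $r'\to ju$ gives \eqref{eq:sup}.

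Next take $y$ with $\sigma(x,y)=ju$, and let $\gamma$ be a curve from $x$ to $y$. Set $p_0=x$. For $i<j$, let $p_{i+1}$ be the first point of $\gamma$ after $p_i$ with $\sigma(p_i,p_{i+1})=u$; it exists because $\sigma(p_i,y)\geq(j-i)u$. Then $d(p_i,p_{i+1})\leq\ell_d(\gamma)/j$ for some $i<j$. Since $d$ is a length metric and $d(x,y)\leq\kappa m(x,r)ju$, we obtain \eqref{eq:inf}.
\end{proof}

\begin{prop}\label{prop:Dr}
The metric $D_r$ is $\kappa^9\eta$-quasisymmetric.
\end{prop}
\begin{proof}
Let $u=\sigma(x,y)>0$, $v=\sigma(x,z)>0$, and $t=u/v$. If $u,v\geq r/2$, the claim follows from \eqref{eq:far}. If $u,v\leq3r/2$, it follows from \eqref{eq:near} and $t\leq\eta(t)$. Two cases remain.

\smallskip\noindent
\textit{Case 1:} $u<r/2$ and $v>3r/2$. Suppose that $\sigma(x,p)\leq3r/2$ and $\sigma(p,p')\leq u/2$. Comparing $p'$ with a point at distance $v/2$ from $p$, and using \eqref{eq:m2} and \eqref{eq:m1} at scale $v/2$, we get
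$$d(p,p')\leq\eta(t)m(p,v/2)\frac v2\leq\frac{\kappa^3}2\eta(t)d(x,z).$$
By \eqref{eq:sup} with $u/2$ in place of $u$, we conclude that $m(x,r)u\leq\kappa^4\eta(t)d(x,z)$. Lemma \ref{lemma:compare} then gives $D_r(x,y)\leq\kappa^9\eta(t)D_r(x,z)$.

\smallskip\noindent
\textit{Case 2:} $u>3r/2$ and $v<r/2$. Suppose that $\sigma(x,p)\leq3r/2$ and $\sigma(p,p')=v/2$. By \eqref{eq:m1} and \eqref{eq:m2} at scale $u/2$, followed by \eqref{eq:qs} at $p$,
$$d(x,y)\leq\kappa^3m(p,u/2)u\leq2\kappa^3\eta(t)d(p,p').$$
By \eqref{eq:inf} with $v/2$ in place of $u$, we conclude that $d(x,y)\leq\kappa^4\eta(t)m(x,r)v$. Again Lemma \ref{lemma:compare} gives $D_r(x,y)\leq\kappa^9\eta(t)D_r(x,z)$.
\end{proof}

\subsection{Correcting the limit}
The limits of $D_r$ as $r\to0$ are only bi-Lipschitz to $d$. We remove the discrepancy by a bounded conformal change that is concentrated near finitely many curves. Conformal factors of this kind are familiar from the approximation of Finsler and length metrics \cite{BBF02,Dav05,CG24}. Here we need one factor that works for the whole tail of a sequence.

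\begin{prop}\label{prop:correct}
Let $h_k$, $k\in\N$, be Riemannian metrics on $X$ whose intrinsic metrics $D_k$ converge locally uniformly to a metric $D$ with $M^{-1}d\leq D\leq Md$, where $M\geq1$. For every compact set $Z\subset X$ and $\varepsilon>0$ there is a smooth function $w\colon X\to[M^{-1},M]$ such that the intrinsic metric $D_{k,w}$ of $w^2h_k$ satisfies $|D_{k,w}-d|<\varepsilon$ on $Z\times Z$ for all sufficiently large $k$.
\end{prop}
\begin{proof}
For every such $w$ we have $D_{k,w}\leq MD_k\leq M^2d+o(1)$ on $Z\times Z$. Passing to a fine net, we may thus assume that $Z$ is finite and has at least two points. Let $\tau>0$. Join each pair of distinct points $x,y\in Z$ by an injective curve $\gamma_{xy}$ with $\ell_d(\gamma_{xy})\leq d(x,y)+\tau$, and let $\Gamma$ be the union of the traces.

\smallskip\noindent
\textit{Step 1: Definition of $w$.} Call a set $S$ \textit{good with constant $a\in[M^{-1},M]$} if
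\begin{equation}\label{eq:good}
d\leq aD\leq(1+\tau)d\quad\text{on }S\times S.
\end{equation}
Subsets and closures of good sets are good. Parametrize a curve $\gamma=\gamma_{xy}$ by $d$-arclength. It has a speed with respect to both metrics almost everywhere, so for a.e.\ $s$ the ratio $d(\gamma(s),\gamma(s'))/D(\gamma(s),\gamma(s'))$ has a limit in $[M^{-1},M]$ as $s'\to s$. For such $s$ there are $j\in\N$ and $a\in[M^{-1},M]$, either rational or equal to $M$, such that the inequalities in \eqref{eq:good} hold for the pair $\gamma(s),\gamma(s')$ whenever $|s-s'|<1/j$. The parameters $s$ with given $a$ and $j$ that lie in an interval of length less than $1/j$ are mapped onto a good set. Hence $\Haus^1_d$-almost all of $\Gamma$ is covered by countably many compact good sets. By inner regularity, there are finitely many pairwise disjoint, non-empty, compact good sets $F_i\subset\Gamma$, with constants $a_i$, such that
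$$\Haus^1_d\Big(\Gamma\setminus\bigcup_iF_i\Big)<\tau.$$

Choose $\Delta>0$ smaller than the $d$-distance between any two of the sets $F_i$, and so small that the closed $\Delta$-neighborhood $Z'$ of $\Gamma$ in the metric $d$ is compact. Let $\varepsilon_k=\sup_{Z'\times Z'}|D_k-D|$, which tends to $0$. For $0<\theta<\Delta/4$, let $N_i$ be the closed $\theta$-neighborhood of $F_i$ in the metric $d$. Take a smooth function $w$ with
$$w=a_i\text{ on }F_i,\qquad a_i\leq w\leq M\text{ on }N_i,\qquad w=M\text{ outside }\bigcup_iN_i.$$

\smallskip\noindent
\textit{Step 2: The upper bound.} Let $\gamma=\gamma_{xy}$ and $\tau'>0$. Choose $s\in(0,\Delta)$ such that $w\leq w(p)+\tau'$ on $\br B_d(p,s)$ for all $p\in\Gamma$. A curve that starts at $p\in\Gamma$ and leaves this ball has $h_k$-length at least $s/M-\varepsilon_k$. Hence, if $p,p'\in\Gamma$ and $D(p,p')<s/(2M)$, then for large $k$ the almost shortest curves for $D_k$ from $p$ to $p'$ stay in the ball, and
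$$D_{k,w}(p,p')\leq(w(p)+\tau')D_k(p,p').$$
Sum this over a fine partition of $\gamma$, let $k\to\infty$, and then let the mesh and $\tau'$ tend to $0$. Using \eqref{eq:good}, we obtain
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}D_{k,w}(x,y)\leq\int_{\gamma}w\,d\Haus^1_D\leq(1+\tau)(d(x,y)+\tau)+M^2\tau.
\end{equation}

\smallskip\noindent
\textit{Step 3: The lower bound.} Let $x,y\in Z$ and let $\zeta$ be a curve from $x$ to $y$ whose length $P$ with respect to $w^2h_k$ is at most $\diam_d(Z)$. Group together consecutive visits of $\zeta$ to the same set $N_i$. This gives parameters $s_1\leq t_1<\dots<s_J\leq t_J$, where $J\geq0$, and indices $i_1,\dots,i_J$ with $i_j\neq i_{j+1}$, such that
\begin{itemize}
\item $\zeta(s_j),\zeta(t_j)\in N_{i_j}$, and $\zeta|_{[s_j,t_j]}$ meets no other set $N_i$;
\item $\zeta$ avoids $\bigcup_iN_i$ outside these intervals.
\end{itemize}
Distinct sets $N_i$ are at $d$-distance at least $\Delta/2$. For large $k$, each passage from one to another therefore contributes at least $M^{-1}(\Delta/(2M)-\varepsilon_k)\geq\Delta/(4M^2)$ to $P$. Thus
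$$J\leq J_0\coloneqq1+4M^2\diam_d(Z)/\Delta,$$
and $J_0$ does not depend on $\theta$.

On $[s_j,t_j]$ we have $w\circ\zeta\geq a_{i_j}$. For $p,p'\in N_i$, comparison with nearest points of $F_i$ and \eqref{eq:good} give
$$d(p,p')\leq a_iD_k(p,p')+4M^2\theta+M\varepsilon_k.$$
On the complementary intervals $w\circ\zeta=M$, and their endpoints are mapped into $Z'$, where $d\leq MD_k+M\varepsilon_k$. Summing over at most $2J_0+1$ intervals, we find that
$$d(x,y)\leq P+(2J_0+1)(4M^2\theta+M\varepsilon_k).$$
This inequality is trivial if $P>\diam_d(Z)$. Hence
\begin{equation}\label{eq:lower}
\liminf_{k\to\infty}D_{k,w}(x,y)\geq d(x,y)-4M^2(2J_0+1)\theta.
\end{equation}
The proposition follows from \eqref{eq:upper} and \eqref{eq:lower} by choosing first $\tau$ and then $\theta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:length}}
As $r\to0$, the quantity $\sup\{d(x,y):\sigma(x,y)\leq r\}$, which bounds $rm(x,r)$, tends to $0$ uniformly for $x$ in a compact set. Hence Lemma \ref{lemma:compare} gives
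$$\kappa^{-3}d-o(1)\leq D_r\leq\kappa^3d+o(1)$$
uniformly on compact subsets of $X\times X$. By a diagonal argument over a countable dense set, there is a sequence $r_k\to0$ such that $D_{r_k}$ converges locally uniformly to a metric $D$ with $\kappa^{-3}d\leq D\leq\kappa^3d$.

Apply Proposition \ref{prop:correct} with $h_k=\lambda_{r_k}^2g$ and $M=\kappa^3$ along an exhaustion of $X$ by compact sets. After passing to a subsequence, we obtain smooth functions $w_k\colon X\to[\kappa^{-3},\kappa^3]$ such that, for $\alpha_k=w_k\lambda_{r_k}$, the intrinsic metrics of $\alpha_k^2g$ converge to $d$ locally uniformly. Each of these metrics lies between $\kappa^{-3}D_{r_k}$ and $\kappa^3D_{r_k}$. By Proposition \ref{prop:Dr}, it is $\kappa^{15}\eta$-quasisymmetric.\qed

\end{document}
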